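\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\tW{\tilde{W}}
\def\cR{\mathcal{R}}
\begin{document}

\title{Bounds on the nuclear modification of $Z^0$ and $W$\\
transverse momentum spectra at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The transverse momentum spectra of heavy vector bosons are described down to
$p_T=0$ by the resummation formalism of Collins, Soper and Sterman
(CSS)~\cite{CSS}. Nuclear beams modify them in two ways: the incoming partons
scatter repeatedly, which is a power correction, and the parton distribution
functions (PDFs) are shadowed. Zhang and Fai~\cite{ZF} evaluated both effects
numerically for Pb+Pb collisions. Using the extrapolation of Ref.~\cite{QZ},
they found power corrections below 1\% for $3<p_T<80$~GeV and of a few percent
at most at smaller $p_T$. They also found that the scale dependence of
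shadowing lifts the nuclear ratio above unity between 20 and 70~GeV.

Kang and Qiu~\cite{KQ} found equally small power corrections in p+Pb collisions
and traced the enhancement to gluon anti-shadowing. This is still the picture
in a recent review~\cite{review}. Guzey et al.~\cite{Guzey}, however, saw
changes of 15--30\% below 4~GeV when they varied a Gaussian smearing factor.
Nuclear transverse momentum distributions have since been fitted~\cite{Alrashed}
and calculated in an opacity expansion~\cite{KTV}. These results all depend on
particular parametrizations. Among more general statements, a sum rule shows
that broadening must produce an enhancement somewhere~\cite{KKT}, Fourier
positivity restricts dipole models~\cite{GP}, and long-distance effects can be
expanded asymptotically at large $p_T$~\cite{EMSS}. To our knowledge, none of
this work bounds the nuclear ratio at a given $p_T$.

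Here we derive such bounds, from above and from below, for the resummed
spectrum at every $p_T>0$. They treat shadowing and multiple scattering
together, hold at any logarithmic order and for any number of scatterings, and
have constants that are optimal to within 1\%. Positivity conditions, stated
below, take the place of a parametrization. We also show that the estimate of
Ref.~\cite{ZF} leaves out the leading effect of broadening. We write the
formulas for the $Z^0$; for the $W^\pm$ only the flavor labels and the mass
change.

With $t=p_T^2$, the CSS cross section per nucleon pair is
\begin{equation}
\frac{d\sigma}{dM^2\,dy\,dp_T^2}=\rho(t)+Y\,,\qquad
\rho(t)=\frac{1}{4\pi}\int d^2b\;e^{i\vec p_T\cdot\vec b}\,\tW(b)\,.
\label{css}
\end{equation}
Our results concern the resummed term $\rho$. The fixed-order remainder $Y$ is
negligible for $p_T\ll M$ and has to be added separately otherwise. For one
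$q\bar q$ channel and small $b$, one has $\tW^{pert}(b)=w(c/b)$, with
$c=2e^{-\gamma}$, $\gamma$ Euler's constant, and
\begin{equation}
w(\mu)=\sigma_0\,f_q(x_A,\mu)\,f_{\bar q}(x_B,\mu)\,
\exp\Big\{-\int_{\mu^2}^{M^2}\frac{d\bar\mu^2}{\bar\mu^2}
\Big[\mathcal{A}\ln\frac{M^2}{\bar\mu^2}+\mathcal{B}\Big]\Big\}\,.
\label{w}
\end{equation}
Here $x_{A,B}=e^{\pm y}M/\sqrt s$, the coefficients $\mathcal A$ and
$\mathcal B$ are series in $\alpha_s(\bar\mu)$, and the $f>0$ are PDFs
convolved with coefficient functions. The number of flavors is held fixed.

We call $\tW$ a \emph{Gaussian mixture} if
$\tW(b)=\int m(d\lambda)\,e^{-\lambda b^2/4}$ for a finite measure $m\ge0$ on
$[0,\infty)$; this class goes back to Schoenberg~\cite{Schoenberg}. The
spectrum, and the cross section $\Sigma$ below $p_T$, are then
\begin{equation}
t\rho(t)=\int m(d\lambda)\,\phi(\lambda/t)\,,\qquad
\Sigma(t)=\int m(d\lambda)\,\big(1-e^{-t/\lambda}\big)\,,\qquad
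\phi(u)\equiv\frac{e^{-1/u}}{u}\,,
\label{mix}
\end{equation}
with $\phi(0)=0$. Positive sums and products of Gaussian mixtures are Gaussian
mixtures. Expanding the exponential shows that the same is true of
$\exp[-\int\nu(dT)(1-e^{-Tb^2/4})]$ for $\nu\ge0$. This function describes a
Poisson number of kicks whose variances $T$ add.

The CSS formula can be put in this form at any logarithmic order. We use the
picture of independent emissions~\cite{PP} and an operator identity familiar
from threshold resummation~\cite{CdFGN}. Let $\ell=\ln\mu^2$ and $D=d/d\ell$.
Let $P_N$ be the Taylor polynomial of degree $N$ of
$e^{-\gamma D}/\Gamma(1+D)=1-\pi^2D^2/12+\dots$, and put
$\ln\hat w=P_N(D)\ln w$ and $h=D\ln\hat w$. For perturbative scales
$\mu_0<\mu_1\le M$, define
\begin{equation}
\hat W(b)=\hat w(\mu_1)\,\exp\Big\{-\int_{\ell_0}^{\ell_1}d\ell\;h(\ell)\,
\Big[1-\exp\big(-e^{\gamma}\mu^2b^2/4\big)\Big]\Big\}\,.
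\label{rep}
\end{equation}
For $1/\mu_1<b<1/\mu_0$, and counting $\alpha_s\ln(M^2b^2)$ as of order one,
\begin{equation}
\ln\hat W(b)=\ln\tW^{pert}(b)+O(\alpha_s^N)+O(\mu_0^2b^2)
+O\big(e^{-e^{\gamma}\mu_1^2b^2/4}\big)\,,
\label{acc}
\end{equation}
up to logarithms in the last two terms.

To see this, let $\epsilon$ be exponentially distributed with unit mean, and set
$\xi=\gamma+\ln\epsilon$ and $\ell_b=\ln(c^2/b^2)$. The square bracket in
Eq.~(\ref{rep}) is the probability that $\ell_b+\xi<\ell$. Hence $\ln\hat W$ is
the average of $\ln\hat w$ at the point $\ell_b+\xi$, moved to the nearer end
of $[\ell_0,\ell_1]$ if it falls outside. The probabilities of falling outside
give the last two terms of Eq.~(\ref{acc}). Now expand $\ln\hat w$ around
$\ell_b$ to order $N$. Since
$\langle e^{\xi D}\rangle=e^{\gamma D}\Gamma(1+D)$, the average of the Taylor
polynomial is $\ln w(c/b)$ plus derivatives of $\ln w$ of order higher than
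$N$. The Taylor remainder also involves only such derivatives. Its average
converges because $\xi$ has at most exponential tails, while
$\alpha_s(\mu)/\alpha_s(c/b)$ grows at most linearly in $|\xi|$ on the interval.
The renormalization group and DGLAP equations give
$D^k\ln w=O(\alpha_s^{k-1})$, and Eq.~(\ref{acc}) follows. Thus $\hat W$ is an
N$^N$LL prediction. Like the usual $b_*$ prescription, it freezes at large $b$
and is to be multiplied by a nonperturbative factor.

We write $\tW_0=\hat W F^{NP}$ for free nucleons with the isospin content of
the beams, and make three assumptions.

(i) The rate $h$ is non-negative between $\mu_0$ and $\mu_1$. At lowest order,
\[
h=\frac{C_F\alpha_s}{\pi}\Big[\ln\frac{M^2}{\mu^2}-\frac32\Big]
+D\ln(f_qf_{\bar q})\,.
\]
The first term is positive for $\mu<0.47M$. The second is positive at the small
$x$ of central production at the LHC. So $\mu_1$ can be of order $M$, and the
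condition can be checked for any PDF set.

(ii) $F^{NP}$ is a Gaussian mixture, but is otherwise arbitrary. This includes
the common forms $e^{-gb^2}$, $e^{-gb}$, $(1+b^2/b_{max}^2)^{-g}$ and
$1/\cosh gb$, and their products.

(iii) Multiple scattering multiplies $\tW$ by a Gaussian mixture $S(b)$ with
$S(0)=1$. This includes Gaussian broadening and any average over path lengths.
It also includes the full Moli\`ere distribution~\cite{Moliere}, since the
screened Coulomb rate
$(k^2+k_s^2)^{-2}=\int_0^\infty d\beta\,\beta e^{-\beta(k^2+k_s^2)}$ is a
positive sum of Gaussians. Longitudinal energy loss is not included.

Let $r(\mu)=\hat w_{AB}/\hat w_0$, which at lowest order is the product of the
two nuclear PDF ratios, and let $\delta=D\ln r$. By Eq.~(\ref{rep}), the
nuclear ratio in $b$ space is
\begin{equation}
\cR(b)\equiv\frac{\tW_{AB}(b)}{\tW_0(b)}=S(b)\,r(\mu_1)\,
\exp\Big\{-\int_{\ell_0}^{\ell_1}d\ell\;\delta(\ell)\,
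\Big[1-\exp\big(-e^{\gamma}\mu^2b^2/4\big)\Big]\Big\}\,,
\label{calR}
\end{equation}
and $\cR(b)\simeq S(b)\,r(c/b)$ in the perturbative region. If shadowing
weakens with increasing scale, as in Ref.~\cite{ZF}, then $\delta\ge0$ and
$\cR(b)=\int n(dT)\,e^{-Tb^2/4}$ is itself a Gaussian mixture. Scale-dependent
shadowing then acts as one more source of broadening. We return to the case of
negative $\delta$ near the end.

The bounds depend on the free-nucleon spectrum only through
\begin{equation}
\eta=\frac{t\rho_0(t)}{\Sigma_0(t)}=\frac{d\ln\Sigma_0}{d\ln p_T^2}\le1\,,
\qquad
\tilde\eta=\frac{t\rho_0(t)}{\tW_0(1/p_T)}\,.
\end{equation}
The denominator of $\tilde\eta$ is the cross section weighted with
$J_0(p_T'/p_T)$, a smooth version of the cut $p_T'<p_T$. For the nucleus we need
\begin{equation}
\kappa=\int n(dT)\,\phi(T/t)\,,\qquad
\bar\chi=\int n(dT)\,\chi(T/t)\,,\qquad
\chi(v)=\min\Big\{\tfrac98v,\;\phi_*(v)\Big\}\,.
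\end{equation}
Here $\phi_*(v)=\max_{u\ge v}\phi(u)$ equals $1/e$ for $v\le1$ and $\phi(v)$ for
$v\ge1$. By Eq.~(\ref{mix}), $\kappa$ is the distribution of the nuclear kick
per unit $\ln k^2$ at $k=p_T$. Our main result is that, for any Gaussian
mixtures $\tW_0$ and $\cR$ and every $p_T>0$, the ratio
$R(p_T)=\rho_{AB}/\rho_0$ obeys
\begin{equation}
\boxed{\;\cR(1/p_T)+\kappa\,\max\Big\{0,\frac1{\tilde\eta}-2\Big\}
\;\le\;R(p_T)\;\le\;\cR(0)+\bar\chi\,\Big(\frac1\eta-1\Big)\;}
\label{main}
\end{equation}
In particular,
\begin{equation}
\cR(1/p_T)\;\le\;R(p_T)\;\le\;\cR(0)+
\Big[\cR(0)-\cR\big(\sqrt6/p_T\big)\Big]\Big(\frac1\eta-1\Big)\,.
\label{simple}
\end{equation}
For $p_T>4.9$~GeV, Eq.~(\ref{simple}) needs $\cR$ only at $b<0.5$~GeV$^{-1}$,
whatever the nucleus does at larger distances. After multiplication by
$\rho_0$, both results can be summed over flavor, rapidity, mass and collision
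geometry, with a different $\cR$ in each term.

The proof starts from
$t\rho_{AB}=\int m(d\lambda)\int n(dT)\,\phi(u+v)$, where $u=\lambda/t$ and
$v=T/t$. We will show that for all $u,v\ge0$
\begin{align}
\phi(u+v)&\ge e^{-v/4}\phi(u)\,,\label{ia}\\
\phi(u+v)&\ge e^{-v/4}\phi(u)+\phi(v)\big[e^{-u/4}-2\phi(u)\big]\,,\label{ib}\\
\phi(u+v)&\le\phi(u)+\chi(v)H(u)\,,\qquad
H(u)\equiv1-e^{-1/u}-\phi(u)\,.\label{ic}
\end{align}
Integrating these with $m$ and $n$ and dividing by $t\rho_0$ gives
Eq.~(\ref{main}), because $\int n\,e^{-v/4}=\cR(1/p_T)$,
$\int m\,e^{-u/4}=\tW_0(1/p_T)$ and $\int m\,H=\Sigma_0-t\rho_0$.
Equation~(\ref{simple}) then follows from $\chi(v)\le1-e^{-3v/2}$. This holds
because the right side is concave and increasing, vanishes at $v=0$, and equals
$0.387\ldots>1/e$ at $v=8/(9e)$.

For the lower bounds, put $\Phi(u)=2e^{u/4}\phi(u)$. Then
\begin{equation}
\Phi'(u)=\Phi(u)\,\frac{(u-2)^2}{4u^2}\ge0\,,\qquad\Phi(0)=0\,,\qquad\Phi(2)=1\,.
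\end{equation}
The monotonicity of $\Phi$ is Eq.~(\ref{ia}), a Harnack inequality in the
spirit of Li and Yau~\cite{LY}. Multiplying Eq.~(\ref{ib}) by $2e^{(u+v)/4}$
turns it into the symmetric statement
\begin{equation}
1-\Phi(u+v)\le\big[1-\Phi(u)\big]\big[1-\Phi(v)\big]\,.
\label{sub}
\end{equation}
If $u\ge2$, the right side is at least $1-\Phi(u)$, and monotonicity suffices.
The case $v\ge2$ is the same. If $u,v<2\le u+v$, the left side is not positive
and the right side is positive. For $u+v<2$, note that $\Phi'$ is a probability
density on $(0,2)$, with
\begin{equation}
(\ln\Phi')''=\frac{3u-2}{u^3}-\frac{2}{(2-u)^2}<0\,.
\end{equation}
The sign is obvious for $u\le2/3$. For larger $u$ the second fraction exceeds
$9/8$, while the first is at most 1 because $u^3-3u+2=(u-1)^2(u+2)\ge0$. Since
$\Phi'$ is log-concave, $\Phi'(u+u')/\Phi'(u)$ decreases with $u$ at fixed
$u'>0$. Therefore
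\[
\frac{1-\Phi(u)}{\Phi'(u)}=\int_0^{2-u}du'\,\frac{\Phi'(u+u')}{\Phi'(u)}
\]
decreases as well, and $-\ln(1-\Phi)$ is convex. A convex function that
vanishes at the origin is superadditive, which is Eq.~(\ref{sub}).

For the upper bound, put $z=1/u$, so that $\phi'(u)=z^2(z-1)e^{-z}$ and
$H=1-(1+z)e^{-z}$. The inequality $\phi'\le\frac98H$ is equivalent to
$q(z)\le1$, where
\begin{equation}
q(z)=\Big[1+z+\tfrac89z^2(z-1)\Big]e^{-z}\,,\qquad
q'(z)=-\tfrac89z\Big[(z-2)^2-\tfrac78\Big]e^{-z}\,.
\end{equation}
The only maxima are $q(0)=1$ and $q(2+\sqrt{7/8})=0.996\ldots$, so it holds.
Since $H$ decreases with $u$, integration gives
$\phi(u+v)-\phi(u)\le\frac98vH(u)$. It remains to show that
$\phi(u+v)-\phi(u)\le\phi_*(v)H(u)$. For $u\ge1$ the left side is not positive.
For $u<1$ we have $\phi_*(1-H)\le(1+z)e^{-z}/e\le\phi(u)$, and so
$\phi(u+v)\le\phi_*\le\phi_*H+\phi(u)$. This completes the proof of
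Eq.~(\ref{main}).

Single Gaussians show how little room is left in the constants. At $u=2$ and
$v\to0$, Eq.~(\ref{ia}) is an equality to first order in $v$, so the argument
$1/p_T$ cannot be reduced by any factor. The point $u=v=1$ shows that the 2 in
Eq.~(\ref{main}) cannot be lowered below $2e^{3/4}-e^{3/2}/2=1.993\ldots$. The
point $u=1/3$, $v\to0$ shows that $9/8$ cannot be lowered below
$18/(e^3-4)=1.119\ldots$. For $u\to0$ and $v\ge1$, Eqs.~(\ref{ib}) and
(\ref{ic}) both become equalities.

We first apply the bounds to the power corrections alone, setting $\cR=S$. Let
$\Delta=\int n(dT)\,T$ be the mean squared kick from both nuclei. Jensen's
inequality and $\chi\le9v/8$ give
\begin{equation}
\exp\Big(-\frac{\Delta}{4p_T^2}\Big)\le R(p_T)\le
1+\frac{9\Delta}{8p_T^2}\Big(\frac1\eta-1\Big)\,.
\label{pow}
\end{equation}
This is not an expansion in $\Delta$. For a Coulomb tail $\Delta$ diverges
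logarithmically, and one uses Eq.~(\ref{simple}), which stays finite.

The assumptions behind Eq.~(\ref{pow}) can be weakened in two ways. First,
replace (ii) by any positive isotropic intrinsic distribution confined to
$k\le k_0<p_T$, and let $p_-=p_T-k_0$. Apply Eq.~(\ref{pow}) before this
smearing, at momenta that are all at least $p_-$. The unsmeared
$\Sigma(t)/t^2$ is decreasing, and the unsmeared $\Sigma(p_-^2)$ is at most the
smeared $\Sigma_0(p_T^2)$. It follows that
$e^{-\Delta/4p_-^2}\le R\le1+9\Delta p_T^2/(8\eta p_-^4)$.

Second, the bound $R\ge1-\Delta/(4p_T^2)$ holds for \emph{every} isotropic kick
distribution, provided only that $\ln\rho_0$ is convex and decreasing in $t$.
This condition can be tested on data. It gives
$\rho_0(t')\ge\rho_0(t)e^{-\beta(t'-t)}$ with $\beta=-\rho_0'/\rho_0$. Averaged
over angles, a kick of size $k$ therefore contributes at least
$e^{-a\zeta}I_0(\zeta)$ to $R$, where $a=k/2p_T$ and $\zeta=2\beta p_Tk$. For
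$a<1$, average with the Poisson kernel $P=(1-a^2)/|1-ae^{i\theta}|^2$. It has
$\langle\cos\theta\rangle_P=a$ and $\langle\ln P\rangle_P=-\ln(1-a^2)$, because
$\ln|1-a\omega|$ is harmonic in the unit disk. Jensen's inequality gives
$I_0(\zeta)=\langle e^{\zeta\cos\theta}/P\rangle_P\ge(1-a^2)e^{a\zeta}$. The
contribution is thus at least $1-a^2$, which is trivially true also for
$a\ge1$. Averaging over $k$ proves the claim.

Table~\ref{tab} illustrates Eq.~(\ref{pow}), with the ATLAS $pp$ spectrum at
7~TeV~\cite{ATLAS} taken as $\rho_0$. The entries are simple arithmetic on the
published central values. They ignore the experimental errors (about 1\% or
less), the lepton cuts and the $Y$ term. Since $\rho_0$ decreases, its average
$\bar\rho$ over the next bin bounds it from below at a bin edge. Fixed-target
Drell--Yan data give $\Delta\approx0.1$~GeV$^2$ for one heavy nucleus, and
larger values are expected at the LHC~\cite{Guzey,AN}. For
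$\Delta\le0.4$~GeV$^2$, the correction is below 1\% at all tabulated
$p_T\ge10$~GeV, for every kick distribution allowed by (iii).

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
$p_T$ (GeV) & 4 & 6 & 10 & 14 & 22 & 30\\ \hline
$\Sigma_0/\sigma$ & 0.1732 & 0.2893 & 0.4692 & 0.5931 & 0.7446 & 0.8293\\
$\bar\rho/\sigma$ ($10^{-3}$ GeV$^{-2}$) & 5.805 & 3.512 & 1.536 & 0.7917 & 0.2500 & 0.1132\\
$\eta$, at least & 0.536 & 0.436 & 0.327 & 0.261 & 0.162 & 0.122\\ \hline
$R-1$, at least (\%) & $-1.57$ & $-0.70$ & $-0.25$ & $-0.13$ & $-0.06$ & $-0.03$\\
$R-1$, at most (\%) & 6.09 & 4.05 & 2.32 & 1.63 & 1.21 & 0.90
\end{tabular}
\caption{Bounds on the power correction from Eq.~(\ref{pow}) and the combined
Born-level data of Ref.~\cite{ATLAS}. The last two rows are to be multiplied by
$\Delta/(1~\mathrm{GeV}^2)$.}
\label{tab}
\end{table}

At $p_T=0$ the correction has a minimum size. There
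$\rho_{AB}(0)=\langle\rho_0(k^2)\rangle$, and $\rho_0$ is convex and decreasing.
For any $t$ and any kick distribution, this implies
\begin{equation}
1-R(0)\ge\Big[1-\frac{\rho_0(t)}{\rho_0(0)}\Big]
\Big\langle\min\Big\{\frac{k^2}{t},1\Big\}\Big\rangle\,.
\label{origin}
\end{equation}
The first two ATLAS bins cover $0<t<4$~GeV$^2$ and $4<t<16$~GeV$^2$. In them
$\rho_0/\sigma$ averages to 0.01411 and 0.00973~GeV$^{-2}$. The first number
bounds $\rho_0(0)/\sigma$ from below. By convexity, the second bounds
$\rho_0/\sigma$ from above at the midpoint $t=10$~GeV$^2$. The square bracket is
then at least 0.31. For Gaussian kicks the average equals
$(\Delta/t)(1-e^{-t/\Delta})$. In Ref.~\cite{ZF} the coefficient $G_2$ of $b^2$
rises from 0.33~GeV$^2$ in $pp$ to 1.15~GeV$^2$ in Pb+Pb. As a real broadening
this would mean $\Delta=3.28$~GeV$^2$, and Eq.~(\ref{origin}) would require a
depletion of more than 9\%. The effect reported there is about 3\% or less.

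The reason for the difference is that $G_2$ acts only at $b>b_{max}$ in
Refs.~\cite{ZF,KQ}, so that $S(b)=1$ for all $b\le b_{max}$. For a probability
distribution of kicks, $1-S=\langle1-\cos\vec k\cdot\vec b\,\rangle$ vanishes on
a disk only if $k=0$. That ansatz therefore corresponds to no distribution of
kicks. It lacks the term $-\Delta b^2/4$ at small $b$, which is the leading
effect of multiple scattering. The smearing factor of Ref.~\cite{Guzey} acts
at all $b$ and contains this term.

We now apply the bounds to shadowing alone, setting $S=1$ and writing $R_{sh}$
for $R$. Let $\delta_{min}\ge0$ and $\delta_{max}$ be the extremes of $\delta$ on
$[\ell_0,\ell_1]$. By Eq.~(\ref{calR}), $n/r(\mu_1)$ is the distribution of a
Poisson sum of variances $e^\gamma\mu^2$, produced at the rate $\delta\,d\ell$.
Since $\chi(v)/v$ does not increase, $\chi$ is subadditive, and
\begin{equation}
\bar\chi\le r(\mu_1)\,\delta_{max}\int_0^\infty\frac{dv}{v}\,\chi(v)
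=r(\mu_1)\,\delta_{max}\Big[1+\frac{1+\ln(9/8)}{e}\Big]
\le1.42\,r(\mu_1)\,\delta_{max}\,.
\end{equation}
The term with exactly one kick has weight $r(\mu_0)\,\delta\,d\ell$. Keeping
only this term and using $\int dv\,\phi(v)/v=e^{-1/v}$ gives
$\kappa\ge r(\mu_0)\,\delta_{min}\,\Omega$, where
$\Omega=\exp(-e^{-\gamma}t/\mu_1^2)-\exp(-e^{-\gamma}t/\mu_0^2)$ is close to one
for $\mu_0\ll p_T\ll\mu_1$. Equation~(\ref{main}) becomes
\begin{equation}
\cR(1/p_T)+r(\mu_0)\,\delta_{min}\,\Omega\,
\max\Big\{0,\frac1{\tilde\eta}-2\Big\}
\le R_{sh}\le
r(\mu_1)\Big[1+1.42\,\delta_{max}\Big(\frac1\eta-1\Big)\Big]\,,
\label{shad}
\end{equation}
with $\cR(1/p_T)\simeq r(c\,p_T)$.

Equation~(\ref{shad}) puts limits on the redistribution of shadowing observed
in Ref.~\cite{ZF}. The spectrum is never more suppressed than the PDFs at the
scale $c\,p_T$. It lies above them by an amount that contains the slope
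$\delta$, amplified by the inverse of the small number $\eta$. The
leading-logarithmic formula of Ref.~\cite{DDT} suggests
$R_{sh}\approx r\,(1+\delta/\eta)$. Our bounds enclose this amplification
between the coefficients 1 and 1.42 without making that approximation. They
also give a sufficient and a necessary condition for $R_{sh}>1$. For example,
Table~\ref{tab} gives $R_{sh}\le r(\mu_1)(1+7.4\,\delta_{max})$ at 22~GeV, so
that with $r(\mu_1)=0.9$ an enhancement requires $\delta_{max}>0.015$.

The slope is fixed by the DGLAP equation. At lowest order the nuclear PDF ratios
$R_j$ obey
\begin{equation}
DR_q(x)=\frac{\alpha_s}{2\pi}\sum_j\int_x^1\frac{dz}{z}\,P_{qj}(z)\,
\frac{f_j(x/z)}{f_q(x)}\,\big[R_j(x/z)-R_q(x)\big]\,.
\end{equation}
Gluon anti-shadowing at larger momentum fractions raises $\delta$. The
explanations of Refs.~\cite{ZF} and \cite{KQ} thus describe the same mechanism.

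At large rapidity $\delta$ may become negative. In that case write
$\delta=\delta_+-\delta_-$ with $\delta_\pm\ge0$. Then $\cR=\cR_+/\cR_-$ is a
ratio of Gaussian mixtures, and $\tW_{AB}\cR_-=\tW_0\cR_+$. If (i) also holds
for the nuclear PDFs, Eq.~(\ref{main}) applies to both sides of this identity.
Let $L_+,U_+$ be the lower and upper bounds for $\cR_+$ acting on $\tW_0$, and
$L_-,U_-$ those for $\cR_-$ acting on $\tW_{AB}$. Then
$L_+/U_-\le R\le U_+/L_-$.

In summary, under assumptions (i)--(iii) the nuclear modification of the
resummed $Z^0$ and $W$ spectra is confined by Eq.~(\ref{main}) at every
$p_T>0$. The inequalities are exact for the form (\ref{rep}), which agrees with
the CSS formula to any chosen logarithmic order. They do not cover the $Y$
term, and they give a band where a specific model gives a curve. Power
corrections are small at $p_T\gtrsim10$~GeV for moderate broadening of any
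allowed shape, but near $p_T=0$ they are larger than the extrapolation of
Refs.~\cite{ZF,KQ} indicates. The enhancement caused by shadowing is bounded
from both sides by the scale dependence of the nuclear PDFs. Precise $Z^0$
spectra in p+Pb and Pb+Pb collisions can therefore constrain this scale
dependence without a specific model of the large-$b$ region.

\section*{Acknowledgments}

The numerical illustrations use the tables published by the ATLAS Collaboration.

\end{document}
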